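# Anomalous $W^+W^-t\bar t$ Couplings from $W$ Pair Production at the Linear Collider

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the dimension five $W^+W^-t\bar t$ couplings of the electroweak chiral Lagrangian can be measured more precisely in $W$ pair production than in $W^+W^-\to t\bar t$ fusion. Rescattering through an on-shell top pair gives the amplitude for two longitudinal $W$'s an imaginary part, which correlates the two $W$ decay planes. Photon collisions select the scalar coupling $a_1$, and $e^+e^-$ collisions select the tensor coupling $a_2$. We obtain the statistical sensitivity in closed form. For a 1.5 TeV collider, $200\ {\rm fb}^{-1}$ in each mode, $\Lambda=3.1$ TeV and ideal reconstruction, the projected 95% C.L. limits are $|a_1|\le0.017$ and $|a_2|\le0.062$. The best fusion limits, also for ideal reconstruction, are $0.08$ and $0.20$. No counterterm enters these two results. If no bosonic operator is generated at the cut-off, the second improves to $|a_2|\le0.010$. We also prove that the tree level sensitivity of the fusion process to $a_1$ cannot be better than $0.030$ with unpolarized beams, whatever the analysis.

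## 1. Introduction

The discovery of the Higgs boson has not settled whether new dynamics accompanies electroweak symmetry breaking. The top quark, which couples most strongly to that sector, is a natural place to look. In the chiral Lagrangian its dimension five contact interactions with two $W$ bosons [1] give amplitudes that grow as the cube of the energy.

Larios, Tait and Yuan [2] studied a scalar and a tensor interaction of this kind, with coefficients $a_1/\Lambda$ and $a_2/\Lambda$. They considered $e^+e^-\to\nu\bar\nu t\bar t$ at a Linear Collider (LC) with $\sqrt s=1.5$ TeV and $200\ {\rm fb}^{-1}$, and replaced the effective $W$ estimates of Ref. [1] by a full tree level calculation. For $\Lambda=3.1$ TeV their best limits, which require the top helicities to be measured, are $|a_1|\le0.08$ and $|a_2|\le0.20$.

Later studies of this process [3, 4], and of top loops in $e^+e^-\to W^+W^-$ [5], treat dimension six operators of the linear theory or rescaled Standard Model (SM) couplings. In the linear theory the two contact terms become independent couplings only at dimension eight. We know of no later collider projection for them.

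There is one indirect constraint. Éboli, Gonzalez-Garcia and Novaes [6] found that the $\rho$ parameter depends logarithmically on the difference between $a_1$ and its $ZZt\bar t$ partner. With present data their formula bounds this difference at the level of $10^{-2}$. That constraint disappears under custodial symmetry, can be cancelled by a counterterm, and does not involve $a_2$.

In this article we use the contact vertex in the opposite direction. A top pair is produced with electroweak strength and rescatters into $W^+W^-$. The loop factor is offset by the absence of the small $W$ luminosity that limits the fusion rate, and the loop interferes with a large tree amplitude.

The tools are known. Decay plane correlations were proposed for the $W$ magnetic moment in $\gamma\gamma\to W^+W^-$ by Baillargeon, Bélanger and Boudjema [7]. Azimuthal asymmetries that isolate absorptive parts in $e^+e^-\to W^+W^-$ are discussed in Refs. [8, 9], and $W$ pair rescattering was proposed as a probe of a strong Higgs sector in Ref. [10]. What is new here is the application to the $W^+W^-t\bar t$ couplings, the resulting limits, and a bound on what fusion can achieve.

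Section 2 derives the loop amplitudes, checks them against unitarity, and proves the bound on fusion. Section 3 constructs the observables and gives the limits. All numbers are evaluations of the formulas displayed; no simulation is used.

## 2. The Dimension Five Couplings at One Loop

In the unitary gauge the Lagrangian of Ref. [2] is

$$
{\cal L}={\cal L}^{(4)}+\frac{g^2a_1}{\Lambda}\,\bar tt\,W^+_\mu W^{-\mu}
+\frac{g^2a_2}{\Lambda}\,i\,\bar t\sigma^{\mu\nu}t\,W^+_\mu W^-_\nu . \tag{1}
$$

As in that work, CP is conserved and the other top couplings have their SM values. None of the anomalous amplitudes below depends on whether ${\cal L}^{(4)}$ contains the Higgs boson.

We take $\Lambda=3.1$ TeV, $v=246$ GeV, $m_t=175$ GeV, $M_W=gv/2=80.4$ GeV and $s_w^2=0.23$. For real photons $e^2=4\pi/137$. With $N_c=3$ and $Q_t=2/3$, define

$$
\beta=\sqrt{1-4m_t^2/s},\qquad \beta_W=\sqrt{1-4M_W^2/s},\qquad
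\ell=\ln\frac{1+\beta}{1-\beta}.
$$

Consider $\gamma\gamma\to W^+W^-$ and $e^+e^-\to W^+W^-$ at first order in $a_{1,2}$. The top legs of the contact vertex must lie on a closed quark loop, so at one loop its $W$ legs are tree lines. The density $\bar tt$ is even under charge conjugation and $\bar t\sigma^{\mu\nu}t$ is odd. Neglecting the electron mass, this leaves three cases.

1. The loop has no other leg. Only $a_1$ contributes, through a real shift of the $W$ mass that we absorb in $M_W$. A $ZZt\bar t$ partner of $a_1$ likewise only shifts $M_Z$.
2. The loop has two photon legs. Only $a_1$ contributes.
3. The loop has one photon or $Z$ leg. Only $a_2$ contributes, through the vector coupling. The axial coupling drops out by charge conjugation for $a_2$ and by parity for $a_1$.

**Two photon legs.** The loop is the finite one of $H\to\gamma\gamma$ [11]. It vanishes for opposite photon helicities. For equal helicities,

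$$
\langle0|\bar tt|\gamma\gamma\rangle=\frac{e^2N_cQ_t^2m_t}{2\pi^2}\,{\cal F}(s),\qquad
{\cal F}=1-\frac{\beta^2}{4}(\ell-i\pi)^2 . \tag{2}
$$

Here and below we omit overall signs, which affect none of the limits.

**One leg.** Let $V_\mu=eQ_tA_\mu+(g/c_w)(\tfrac14-\tfrac23s_w^2)Z_\mu$ and $\Pi=i\partial-V$. The top propagator in this field is

$$
i(\gamma\cdot\Pi+m_t)\left(\Pi^2-m_t^2-\tfrac12\sigma^{\alpha\beta}V_{\alpha\beta}\right)^{-1}.
$$

At first order in $V$, only the term with both $m_t$ and $\sigma^{\alpha\beta}$ survives the trace with $\sigma^{\mu\nu}$. Using ${\rm Tr}(\sigma^{\mu\nu}\sigma^{\alpha\beta})V_{\alpha\beta}=8V^{\mu\nu}$, we find

$$
\langle\bar t\sigma^{\mu\nu}t\rangle=\frac{N_cm_t}{4\pi^2}B(q^2)V^{\mu\nu},\qquad
B(q^2)=-\int_0^1\!dz\,\ln\frac{m_t^2-z(1-z)q^2-i0}{\mu^2}, \tag{3}
$$

where the pole has been subtracted. The tensor coupling therefore gives the $W$ a momentum dependent magnetic moment. Its photon part is

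$$
\Delta\kappa_\gamma(q^2)=a_2\,\frac{g^2N_cQ_tm_t}{4\pi^2\Lambda}B(q^2). \tag{4}
$$

The imaginary part, ${\rm Im}\,B(s)=\pi\beta$, is independent of the subtraction. The real part is not. Whenever we use it we make the following additional assumption.

> **(H)** The local bosonic operators have vanishing coefficients at $\mu=\Lambda$, so that $B(0)=\ln(\Lambda^2/m_t^2)=5.75$.

We now obtain the shift $\delta A_0$ of the amplitude $A_0$ for two longitudinal $W$'s.

**Photon collisions.** For $a_1$, multiply Eq. (2) by $g^2a_1/\Lambda$ and by $\epsilon_L\cdot\epsilon_L'=(s-2M_W^2)/2M_W^2$.

For $a_2$, replace $W_\mu^\pm$ by $D_\mu\phi^\pm/M_W$ in the magnetic moment term and integrate by parts. This gives $e^2\Delta\kappa_\gamma F_{\mu\nu}F^{\mu\nu}\phi^+\phi^-/2M_W^2$. The amplitude is thus $e^2\Delta\kappa_\gamma(0)\,s/M_W^2$ at high energy, in agreement with Eq. (3.3) of Ref. [7]. For equal photon helicities, altogether,

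$$
\delta A_0^{\gamma\gamma}=\frac{e^2N_cm_t}{\pi^2v^2\Lambda}
\Big[Q_t^2(s-2M_W^2)\,{\cal F}(s)\,a_1+Q_t\,s\,B(0)\,a_2\Big]. \tag{5}
$$

Only $a_1$ appears in the imaginary part:

$$
{\rm Im}\,\delta A_0^{\gamma\gamma}=a_1\,\frac{2e^2m_t(s-2M_W^2)\beta^2\ell}{3\pi v^2\Lambda}. \tag{6}
$$

**Electron-positron collisions.** Set $\epsilon_L\simeq k/M_W$ in the vertex $V^{\mu\nu}W^+_\mu W^-_\nu$. It becomes $s/2M_W^2$ times the vertex $V\cdot(k_--k_+)$ of a point scalar. For a left-handed electron, photon and $Z$ exchange add up to

$$
-g^2s_w^2Q_t+\frac{g^2}{c_w^2}\Big(s_w^2-\frac12\Big)\Big(\frac14-\frac23s_w^2\Big)
=-\frac{g^2}{4c_w^2}\,\frac{3+2s_w^2}{6}.
$$

The corresponding factor in the SM amplitude is $g^2/4c_w^2$. Hence $a_2$ gives $A_0$ the phase

$$
\delta\equiv\frac{{\rm Im}\,\delta A_0^{ee}}{A_0}
=a_2\,\frac{(3+2s_w^2)\,m_t\,s\,\beta}{4\pi v^2\Lambda}, \tag{7}
$$

and $a_1$ gives it none.

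### 2.1 Checks from Partial Wave Unitarity

Equations (6) and (7) involve only on-shell top quarks, so they can be checked against the partial waves of Ref. [2].

For $J=0$, the $W_LW_L\to t\bar t$ partial wave is $a_1\beta s^{3/2}/8\pi v^2\Lambda$, with opposite signs for the two equal helicity top states. The $\gamma\gamma\to t\bar t$ amplitudes for these states are

$$
\frac{4e^2Q_t^2m_t}{\sqrt s}\,\frac{1\pm\beta}{1-\beta^2\cos^2\theta}.
$$

Their difference has angular average $4e^2Q_t^2m_t\ell/\sqrt s$. Multiplying by the partial wave and by $N_c\beta$ reproduces Eq. (6) for $s\gg M_W^2$.

For $J=1$, the partial waves for opposite and equal top helicities have magnitudes

$$
t_{+-}=\frac{a_2m_ts}{6\sqrt2\,\pi v^2\Lambda},\qquad t_{++}=\frac{a_2s^{3/2}}{24\pi v^2\Lambda}.
$$

Relative to $A_0$, the $J=1$ amplitudes for $e^+e^-\to t\bar t$ through the vector coupling are $\sqrt2\,r$ and $2m_tr/\sqrt s$, where $r=(3+2s_w^2)/6$. Summing over the four helicity states gives

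$$
\delta=N_cr\left(2\sqrt2\,t_{+-}+\frac{4m_t}{\sqrt s}\,t_{++}\right),
$$

which is Eq. (7) at $\beta=1$.

### 2.2 A Bound on the Reach of the Fusion Process

We next ask how far a better analysis of $e^+e^-\to\nu\bar\nu t\bar t$ could go. The first step is the quantum Cramér–Rao argument [12].

Write the tree amplitude as $M=M_0+a_1M_1$. Any analysis, including any measurement of the top spins, is described by positive operators $E_j$ with $\sum_jE_j=1$. With integrated luminosity $L$, its expected counts are $\nu_j=L\langle M|E_j|M\rangle+b_j$, where $b_j\ge0$ is background. The Cauchy–Schwarz inequality gives

$$
\left(\frac{\partial\nu_j}{\partial a_1}\right)^2\le4\nu_j\,L\langle M_1|E_j|M_1\rangle .
$$

At every value of $a_1$, the Fisher information therefore satisfies

$$
I_F=\sum_j\frac1{\nu_j}\left(\frac{\partial\nu_j}{\partial a_1}\right)^2\le4L\sigma_F, \tag{8}
$$

where $\sigma_F$ is the cross section computed from $M_1$ alone.

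There is a single diagram for $M_1$. Let $p_{1,2}$ be the beam momenta and $k_{1,2}$ the corresponding neutrino momenta. Define $t_i=(p_i-k_i)^2$, $1-z_1=2k_1\cdot p_2/s$ and $1-z_2=2k_2\cdot p_1/s$. Let $\hat s$ be the squared $t\bar t$ mass and $\hat\beta=\beta(\hat s)$. Summed over spins and colors,

$$
\sum|M_1|^2=\frac{g^8}{\Lambda^2}\,
\frac{(1-z_1)(1-z_2)\,s^2\;2N_c\hat s\hat\beta^2}{(t_1-M_W^2)^2(t_2-M_W^2)^2}. \tag{9}
$$

The $t\bar t$ phase space is $\hat\beta/8\pi$, and each neutrino contributes $dz_i\,d|t_i|/16\pi^2$ times an azimuthal average. The two light-cone components of the $t\bar t$ momentum are at most fractions $z_1$ and $z_2$ of those of the beams. Thus $\hat s\hat\beta^3\le z_1z_2s$. Inserting this and extending the $|t_i|$ integrals to infinity gives, for unpolarized beams,

$$
\sigma_F\le\frac1{8s}\,\frac{g^8s^2}{\Lambda^2}\,\frac{3s}{4\pi}
\left[\int_0^1\frac{z(1-z)\,dz}{16\pi^2M_W^2}\right]^2
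=\left(\frac{g^2}{16\pi^2}\right)^2\frac{s^2}{24\pi v^4\Lambda^2}. \tag{10}
$$

This inequality does not use the effective $W$ approximation.

At 1.5 TeV the right side is 5.44 fb. For $L=200\ {\rm fb}^{-1}$, the 95% C.L. sensitivity to $a_1$ therefore obeys

$$
1.96/\sqrt{I_F}\ \ge\ 0.030 . \tag{11}
$$

A fully polarized electron beam doubles $\sigma_F$ and lowers this floor to $0.021$.

## 3. Signature of the Anomalous Couplings: Correlated $W$ Decay Planes

Compton backscattering converts the LC into a photon collider with about 80% of the $e^+e^-$ energy and controllable helicities [13]. We model it by photons of equal helicity at $\sqrt s=1.2$ TeV. The $e^+e^-$ mode is taken at 1.5 TeV. In both modes we require $|\cos\theta|<c_0=0.9$, where $\theta$ is the $W^-$ production angle.

### 3.1 $W$ Pairs in the Standard Model

Take the $z$ axis along the $W^-$ and the $x$ axis in the production plane. Let $(\vartheta_i,\varphi_i)$ be the direction of the fermion, as opposed to the antifermion, in the rest frame of the $W^-$ ($i=1$) or the $W^+$ ($i=2$). A $W$ with spin projection $m$ along $z$ decays with amplitude $e^{im\varphi}d^1_{m,-1}(\vartheta)$.

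Three spin states $(m_1,m_2)$ occur in each process: $(0,0)$ with amplitude $A_0$, and two transverse states with amplitudes $A_\pm$. In the narrow width approximation,

$$
d\sigma=K\,\big|A_+P_+e^{i\phi}+A_-P_-e^{-i\phi}+A_0S\big|^2\,d\cos\theta\;\frac9{16}\,dx\,dy\,\frac{d\phi}{2\pi}, \tag{12}
$$

$$
P_\pm=\tfrac12(1\pm x)(1\pm y),\qquad S=\sqrt{(1-x^2)(1-y^2)} .
$$

**Photon collisions.** For positive photon helicities, $A_\pm$ belong to the states $(\pm1,\mp1)$. Then $x=-\cos\vartheta_1$, $y=\cos\vartheta_2$, $\phi=\varphi_1-\varphi_2$, and $K=\beta_W/32\pi s$. The only nonzero tree amplitudes are [7]

$$
A_\pm=\frac{2e^2(1\pm\beta_W)^2}{1-\beta_W^2\cos^2\theta},\qquad
|A_0|=\frac{2e^2(1-\beta_W^2)}{1-\beta_W^2\cos^2\theta}. \tag{13}
$$

At 1.2 TeV, $|A_0|/A_+=4.5\times10^{-3}$ and $A_-/A_+=2\times10^{-5}$.

**Electron-positron collisions.** For a left-handed electron, $A_\pm$ belong to $(\mp1,\mp1)$. Then $x=\cos\vartheta_1$, $y=\cos\vartheta_2$, $\phi=-\varphi_1-\varphi_2$, and $K=1/128\pi s$ for unpolarized beams. With $c=\cos\theta$, the amplitudes that survive at high energy are [8]

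$$
A_\pm=\pm\frac{g^2}2\sin\theta\,\frac{1\pm c}{1-c},\qquad |A_0|=\frac{g^2}{4c_w^2}\sin\theta . \tag{14}
$$

The relative sign of $A_+$ and $A_-$ matters below. In these two states both $W$'s have the same null polarization vector $\epsilon$. Only neutrino exchange then contributes, and it is proportional to $(\epsilon\cdot p_e)(\epsilon\cdot J_e)\propto\sin\theta\,(c\pm1)$, where $J_e$ is the electron current.

A right-handed electron produces only the state $(0,0)$, with amplitude $2s_w^2A_0$.

All tree amplitudes are real, and they remain real when any local CP conserving interaction is added. At tree level the distribution is therefore even in $\phi$. A moment of $\sin\phi$ measures absorptive parts only, and is blind to real anomalous gauge couplings and to the counterterm in Eq. (3).

### 3.2 Effects from the Anomalous $W^+W^-t\bar t$ Couplings

Sum a bounded function $O$ over the events. The sum has mean $L\int O\,d\sigma$ and variance $L\int O^2d\sigma$. The expected 95% C.L. limit on a coupling $a$ is then

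$$
|a|\le\frac{1.96}{\sqrt I},\qquad
I=L\,\frac{\left(\partial_a\int O\,d\sigma\right)^2}{\int O^2\,d\sigma}. \tag{15}
$$

The samples contain of order $10^6$ ($\gamma\gamma$) and $5\times10^4$ ($e^+e^-$) events, so the Gaussian limit applies.

To first order, a shift $\delta A_0$ changes the squared modulus in Eq. (12) by

$$
2S\Big[(A_+P_+-A_-P_-)\,{\rm Im}\,\delta A_0\,\sin\phi
+(A_+P_++A_-P_-)\,{\rm Re}\,\delta A_0\,\cos\phi\Big]+2S^2A_0\,{\rm Re}\,\delta A_0 . \tag{16}
$$

Shifts of the other helicity amplitudes affect the moments below only at relative order $M_W^2/s$.

Each of our observables contains a factor $S$. The decay integrals thus reduce to averages with weight $\frac34(1-x^2)$, for which

$$
\langle x^2\rangle=\tfrac15,\qquad\langle x^4\rangle=\tfrac3{35},
$$

and likewise for $y$.

**The scalar coupling.** In photon collisions we use

$$
O_1=(1-\beta_W^2\cos^2\theta)\,S\,h(x)\,h(y)\,\sin\phi,\qquad h(x)=h_0+h_1x . \tag{17}
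$$

The first factor cancels the $\theta$ dependence of $A_+$. We may drop $A_-$ and the SM value of $A_0$, which correct the slope and the variance by less than $10^{-3}$.

Suppose the fermion and antifermion of a given $W$ are interchanged with probability $(1-D)/2$. An interchange sends $x\to-x$ and $\sin\phi\to-\sin\phi$. That $W$ then contributes the factors

$$
\begin{aligned}
u&=\tfrac{1+D}2\langle h(x)(1+x)\rangle-\tfrac{1-D}2\langle h(-x)(1+x)\rangle=Dh_0+\tfrac15h_1,\\
w&=\tfrac{1+D}2\langle h(x)^2(1+x)^2\rangle+\tfrac{1-D}2\langle h(-x)^2(1+x)^2\rangle
=\tfrac65h_0^2+\tfrac45Dh_0h_1+\tfrac27h_1^2
\end{aligned}
$$

to the mean and the variance, respectively. Apart from $K$ and the $\theta$ weight, the mean is $\frac12A_+u_1u_2\,{\rm Im}\,\delta A_0$ and the variance is $\frac18A_+^2w_1w_2$.

The ratio $\eta=u^2/w$ is largest for $h=18D+7(3-5D^2)x$. With this choice for each $W$,

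$$
I_1=2\,\eta(D_1)\,\eta(D_2)\,L\,\sigma_1,\qquad
\eta(D)=\frac{21+55D^2}{150-70D^2}, \tag{18}
$$

$$
\sigma_1=\frac{\beta_Wc_0}{16\pi s}
\left[\frac{2e^2m_t(s-2M_W^2)\beta^2\ell}{3\pi v^2\Lambda}\right]^2 . \tag{19}
$$

At 1.2 TeV, $\beta^2\ell=3.483$, the bracket equals $0.984\,e^2$, and $\sigma_1=39.1$ fb. This is seven times the upper bound (10) on the corresponding fusion cross section.

For ideal reconstruction $\eta(1)=19/20$. With $200\ {\rm fb}^{-1}$ we obtain $I_1=1.41\times10^4$, and hence

$$
|a_1|\le0.017 . \tag{20}
$$

This lies below the floor of Section 2.2, even for a fully polarized electron beam.

**The tensor coupling.** In $e^+e^-$ collisions we use

$$
O_2=(1-\cos\theta)\,S\,\sin\phi . \tag{21}
$$

The required averages are $\langle P_\pm\rangle=\frac12$, $\langle P_\pm^2\rangle=\frac9{25}$, $\langle P_+P_-\rangle=\frac4{25}$ and $\langle S^2\rangle=\frac{16}{25}$. The $\phi$ average of $\sin^2\phi\cos2\phi$ is $-\frac14$. At fixed $\theta$, the mean and variance of $S\sin\phi$ are therefore $K$ times

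$$
\tfrac12(A_+-A_-)\,{\rm Im}\,\delta A_0
\qquad\text{and}\qquad
\tfrac1{50}\left[9A_+^2+9A_-^2-4A_+A_-+16A_0^2\right].
$$

Right-handed electrons add only to the last term of the variance. Inserting Eq. (14) and the weight $1-c$, these become

$$
\frac{g^2}2\sin\theta\;{\rm Im}\,\delta A_0
\qquad\text{and}\qquad
\frac{g^4}{4}\sin^2\theta\,\frac{N(c)}{50},
$$

$$
N(c)=22+14c^2+\frac{4(1+4s_w^4)}{c_w^4}(1-c)^2 .
$$

Let $\bar N$ be the average of $N$ with weight $1-c^2$ over $|c|<c_0$. An interchange of fermion and antifermion only reverses the sign of $O_2$, so

$$
I_2=\frac{50}{\bar N}\,D_1^2D_2^2\,L\,\sigma_{00}\left(\frac{\delta}{a_2}\right)^2,\qquad
\sigma_{00}=\left(\frac{g^2}{4c_w^2}\right)^2\frac{c_0-c_0^3/3}{64\pi s}. \tag{22}
$$

At 1.5 TeV, $\bar N=34.4$, $\sigma_{00}=10.9$ fb and $\delta=0.562\,a_2$. For ideal reconstruction $I_2=1.0\times10^3$, and hence

$$
|a_2|\le0.062 . \tag{23}
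$$

Because $O_1$ responds only to $a_1$ and $O_2$ only to $a_2$, the limits (20) and (23) each hold with the other coupling left free.

**The real part.** Under assumption (H), photon collisions also measure $a_2$. Replace $\sin\phi$ by $\cos\phi$ in Eq. (17); this is the harmonic identified in Ref. [7]. By Eq. (16), Eq. (18) then applies with ${\rm Re}\,\delta A_0$ in place of ${\rm Im}\,\delta A_0$.

At 1.2 TeV, ${\rm Re}\,{\cal F}=-0.057$. Equation (5) gives

$$
{\rm Re}\,\delta A_0=e^2\,(1.565\,a_2-0.010\,a_1),
$$

so $a_1$ is negligible here. The cross section replacing $\sigma_1$ is 98.9 fb, and

$$
|a_2|\le0.010\qquad\text{under (H)}. \tag{24}
$$

Changing $B(0)$ by one unit changes this limit by about 20%.

### 3.3 Polarization, Luminosity and Flavor Tagging

The fusion limits of Ref. [2] include no branching ratios, reconstruction losses or spin analyzing powers. Equations (20), (23) and (24) are the comparable numbers. Table 1 also shows how they change under other assumptions.

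**Polarization.** A fully left-handed electron beam doubles $\sigma_{00}$ and removes the term $4s_w^4$ from $N(c)$. In photon collisions, reversing both helicities reverses the $\sin(\varphi_1-\varphi_2)$ signal, which provides a check on detector asymmetries.

**Luminosity.** The luminosity in the high energy photon peak is expected to be about a third of the $e^+e^-$ luminosity [13]. Lowering the peak energy to 1.1 TeV would weaken Eq. (20) by 17%.

**Flavor tagging.** Events with one $e$ or $\mu$ and one hadronic $W$ are 28.7% of the sample. The leptonic side has $D=1$. An untagged hadronic side has $D=0$ and $\eta=0.14$. As an illustration of charm tagging, we assign $D=0.8$ ($\eta=0.534$) to half of the hadronic decays and $D=0$ to the rest.

| Process and assumptions | Limit on $a_1$ | Limit on $a_2$ | Limit on $a_2$ under (H) |
|---|---|---|---|
| Fusion, rapidity distributions [2] | $-0.10$ to $0.12$ | $-0.3$ to $0.2$ | |
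| Fusion, with top helicities [2] | $0.08$ | $0.20$ | |
| Fusion, floor of Eq. (11) | $0.030$ | | |
| $\gamma\gamma\to W^+W^-$, ideal | **0.017** | | **0.010** |
| same, one third of the luminosity | $0.029$ | | $0.018$ |
| $\gamma\gamma$, semileptonic, charm tagged | $0.052$ | | $0.033$ |
| $\gamma\gamma$, semileptonic, untagged | $0.080$ | | $0.050$ |
| $e^+e^-\to W^+W^-$, ideal | | **0.062** | |
| same, left-handed electrons | | $0.043$ | |
| $e^+e^-$, semileptonic, charm tagged | | $0.20$ | |

*Table 1. Projected 95% C.L. statistical limits for $\Lambda=3.1$ TeV and, unless stated otherwise, $200\ {\rm fb}^{-1}$. A single number is a bound on the absolute value.*

Imposing the reduced luminosity and the charm tagged semileptonic selection together gives $|a_1|\le0.09$, close to the ideal fusion result.

Like those of Ref. [2], our limits are statistical and of lowest order in the signal. Equation (19) retains the full mass dependence, while Eqs. (22) and (24) neglect terms of relative order $M_W^2/(s\sin^2\theta)$. We have not included QCD corrections to the top loop or electroweak corrections to the rates.

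SM loops also contribute to the moments and must be subtracted. The one-loop amplitudes needed for this are known [14], but we have not evaluated the offsets, which may exceed the statistical errors. To reach Eqs. (20) and (23), they must be known to better than $0.008\,e^2$ in ${\rm Im}\,A_0^{\gamma\gamma}$ and $0.018$ rad in the phase $\delta$.

## 4. Conclusions

We have computed the one-loop effects of the dimension five $W^+W^-t\bar t$ couplings on $W$ pair production at the LC. The absorptive part measures the scalar coupling in photon collisions and the tensor coupling in $e^+e^-$ collisions. It is fixed by on-shell amplitudes and involves no counterterm.

At equal luminosity and with ideal reconstruction, two decay plane moments give $|a_1|\le0.017$ and $|a_2|\le0.062$. These improve on the best limits of Ref. [2] by factors of about five and three. The first is also beyond the reach of any tree level analysis of the fusion process with the same energy and luminosity, even with polarized electrons. If no bosonic operator is present at the cut-off, a third moment gives $|a_2|\le0.010$, an improvement by a factor of about twenty.

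When $a_1$ has no $ZZt\bar t$ partner and no counterterm is allowed, the $\rho$ parameter [6] remains somewhat more restrictive than Eq. (20). Our limit needs neither condition, and in particular applies to custodially symmetric theories. It also improves rapidly with energy: at a 3 TeV collider, with photon collisions at 2.4 TeV, Eq. (19) gives $\sigma_1=344$ fb and $|a_1|\le0.006$ for the same $200\ {\rm fb}^{-1}$.
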